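\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
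\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\db}{\bar\partial}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\title[Gaiotto loci and Brill--Noether theory]
{Gaiotto Loci and Brill--Noether Theory for Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14H51, 14D20, 53D30}
\keywords{Higgs bundles, Gaiotto loci, Brill--Noether loci, Petri map,
generalized theta divisors}

\begin{document}

\begin{abstract}
A symplectic representation of a complex semisimple group $G$ and a theta
characteristic on a curve determine an isotropic subvariety of the moduli space
of $G$-Higgs bundles, the Gaiotto locus. Gaiotto and Hitchin expected it to be
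Lagrangian. For every symplectic representation, we prove this over the locus of
semistable $G$-bundles on a general curve of large genus, and we list the
irreducible components. The proof rests on a Brill--Noether--Petri theorem for
principal bundles in arbitrary irreducible representations: on such a curve, the
bundles with at least $k$ independent spinors form an irreducible, normal,
Cohen--Macaulay locus of the expected codimension. In particular, the
determinant and Pfaffian theta divisors are integral and normal. We also show
that the expectation is false in general, by an explicit example for $\SL_2(\C)$
in genus two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Throughout, $G$ is a connected complex semisimple group, $d\in\pi_1(G)$ is a
topological type, and $\Sigma$ is a compact Riemann surface of genus $g\geq2$
with a theta characteristic $K^{1/2}$. A principal $G$-bundle $P$ and a
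$G$-module $\W$ give a space of \emph{spinors}
\[
H_P(\W)=H^0(\Sigma,P(\W)\otimes K^{1/2}),
\]
whose dimension we denote by $h_P(\W)$. If $\V$ is a symplectic $G$-module with
moment map $\mu$, each $\psi\in H_P(\V)$ produces a Higgs field $\mu(\psi)$. The
\emph{Gaiotto locus}
\[
\cG^d_\V\subset\cM^d(G)
\]
is the Zariski closure, in the moduli space of $G$-Higgs bundles, of the set of
stable Higgs bundles $(P,\mu(\psi))$ with $\psi\neq0$.

Gaiotto \cite{Gaiotto} proposed these loci as supports of BAA-branes, which
requires them to be Lagrangian. His argument uses a generating function on an
infinite-dimensional space. Hitchin \cite[Section~2]{Hitchin} stated the same
expectation, pointed out that without transversality the argument gives only
isotropy, and studied examples in rank two. Ginzburg and Rozenblyum \cite{GR}
showed that the derived stack of pairs $(P,\psi)$ carries a Lagrangian
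structure; see also \cite{Li}. This does not determine the dimension of its
image. Branco \cite{Branco} gave a Lagrangian criterion that is conditional on
the injectivity of a Petri-type map, and settled the standard representation of
$\Sp_{2n}(\C)$. In that case the Gaiotto locus is a component of the nilpotent
cone and is conormal to the generalized theta divisor. Here we consider all
groups and all symplectic representations.

The missing transversality is a question of Brill--Noether theory, and the first
part of the paper is devoted to it. Let $\W_1,\dots,\W_s$ be nontrivial
irreducible $G$-modules, no two of which are isomorphic or dual. We say that
$\W_i$ has \emph{symplectic} or \emph{orthogonal} type if it has an invariant
form of that kind, and \emph{complex} type otherwise. In orthogonal type the
parity of $h_P(\W_i)$ is constant on the stack $\Bun^d_G$ of $G$-bundles of type
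$d$ \cite{Mumford}. A vector $k=(k_1,\dots,k_s)$ of nonnegative integers is
\emph{admissible} if $k_i$ has this parity whenever $\W_i$ is orthogonal. Put
\[
\fB^k=\{P\in\Bun^d_G\mid h_P(\W_i)\geq k_i\text{ for all }i\},
\]
with its reduced structure. Its expected codimension is $e(k)=\sum_i e_i$, where
\[
e_i=k_i^2,\qquad e_i=\tfrac12k_i(k_i+1),\qquad e_i=\tfrac12k_i(k_i-1)
\]
in complex, symplectic and orthogonal type respectively.

\medskip
\noindent\textbf{Brill--Noether theorem (Theorem~\ref{thm:BN}).}
\emph{Let $\Sigma$ be a general curve whose genus is large in terms of
$\sum_i(k_i+2)\dim\W_i$. For every theta characteristic and every $d$ for which
$k$ is admissible, $\fB^k$ is nonempty, irreducible, normal and
Cohen--Macaulay of codimension $e(k)$.}
\medskip

For line bundles on a general curve, the Petri map is always injective by
Gieseker's theorem \cite{Gieseker}. Teixidor i Bigas \cite{Teixidor} proved the
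analogue for the standard representation of $\SL_2(\C)$. Neither result needs
the genus to be large. Bajravani and Hitching \cite{BH} constructed components
of the expected dimension for the standard representation of $\Sp_{2n}(\C)$. For
arbitrary representations, Biswas and Hoffmann \cite{BiswasHoffmann} estimated
the codimension of the untwisted loci $H^0(\Sigma,P(\W))\neq0$. For spinors in
an arbitrary irreducible representation we know of no earlier result of this
kind, even on the reducedness or the irreducibility of the theta divisor.

The second part applies this to Gaiotto loci. A symplectic module $\V$ without
invariant vectors is a direct sum of modules $(\W_i\oplus\W_i^*)^{m_i}$, with
$\W_i$ of complex type, and $\W_i^{m_i}$, with $\W_i$ self-dual. The
multiplicity $m_i$ is even in orthogonal type. Let $\cM^\circ\subset\cM^d(G)$ be
the open set of stable Higgs bundles whose underlying bundle is semistable. It
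contains the stable cotangent chart.

\medskip
\noindent\textbf{Main theorem (Theorem~\ref{thm:main}).}
\emph{Let $\V$ be any nonzero symplectic $G$-module without invariant vectors,
and let $\Sigma$ be a general curve whose genus is large in terms of $\dim\V$.
Then every irreducible component of $\cG^d_\V$ that meets $\cM^\circ$ is
Lagrangian. These components are exactly the conormal varieties of the loci
$\fB^k$, where $k\neq0$ is admissible, $k_i\leq m_i+1$ in orthogonal type, and
$k_i\leq m_i$ in the other two types.}
\medskip

For irreducible $\V$ there is thus a single such component, the conormal variety
of the theta divisor. For small representations, such as the $56$-dimensional
representation of $E_7$, the list accounts for the whole Gaiotto locus; see
Corollary~\ref{cor:small}. For larger ones there can be further components, lying
over unstable bundles, and we do not determine them. Our genus bound is
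$\exp(O((\dim\V)^2))$, which is probably far from optimal. Some hypothesis on
the curve is, however, necessary.

\medskip
\noindent\textbf{Counterexample (Theorem~\ref{thm:counter}).}
\emph{Let $\Sigma$ be the curve $y^2=x^5+1$, let $K^{1/2}=\cO(\infty)$, and let
$G=\SL_2(\C)$ act on $\V=\Sym^6\C^2\oplus\Sym^6\C^2$. Then the Gaiotto locus has
a two-dimensional irreducible component meeting $\cM^\circ$. As
$\dim\cM(G)=6$, it is not Lagrangian.}
\medskip

The positive results come from Theorem~\ref{thm:density}: outside a locus of
codimension linear in $g$, spinors satisfy no covariant polynomial equation
unless they lie in a proper submodule. Its proof plays two estimates against
each other. On a general curve, a semistable bundle of bounded rank and of slope
at most $g-1$ has only $o(g)$ sections. This lets us extract, from an equation
satisfied by a large family of spinors, a proper subbundle of $P(\W)$ whose
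degree is only slightly negative. But for most $P$, every such subbundle comes
from a submodule of $\W$. The first estimate is an instance of the limit
multiplicity argument of DeGeorge and Wallach \cite{DW}; compare \cite{MonkStan}
for the untwisted Dirac operator. The second is a bound on Segre invariants, in
the tradition of \cite{Lange,HZ}. The idea of cutting a normal sheaf along its
Harder--Narasimhan filtration is borrowed from the work of Lehmann, Riedl and
Tanimoto on non-free curves \cite{LRT}.

Sections~\ref{sec:petri} and~\ref{sec:local} introduce the Petri map and a local
matrix model. The two estimates occupy Sections~\ref{sec:curves}
and~\ref{sec:segre}, and Section~\ref{sec:density} combines them. We prove the
Brill--Noether theorem in Section~\ref{sec:BN} and the main theorem in
Section~\ref{sec:gaiotto}. Section~\ref{sec:counter}, which depends only on the
first two sections, gives the counterexample.

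\section{Spinors and the Petri map}\label{sec:petri}

The stack $\Bun^d_G$ is smooth and irreducible of dimension $\dim G\,(g-1)$. A
\emph{chart} is a smooth connected variety $U$ with a smooth morphism
$u\mapsto P_u$ to $\Bun^d_G$. Its Kodaira--Spencer maps
$T_uU\to H^1(\Sigma,\Ad(P_u))$ are surjective. Codimensions are measured on
charts.

Every associated bundle $P(\W)$ has degree zero, so $h_P(\W)=h_P(\W^*)$ by
Riemann--Roch and Serre duality. If $P$ is semistable, so is $P(\W)$ \cite{RR}.
Recall that $P$ is \emph{regularly stable} if it is stable and $\Aut(P)=Z(G)$.

\begin{lem}\label{lem:rs}
The bundles that are not regularly stable form a closed substack of codimension
at least $g-1$.
\end{lem}

\begin{proof}
Regular stability is open. A bundle that is not stable reduces to a proper
parabolic subgroup $H$ with $\deg\Ad(P_H)\geq0$. A stable bundle with a
noncentral automorphism reduces to the centralizer $H$ of a noncentral semisimple
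element, and then $\deg\Ad(P_H)=0$. Finitely many conjugacy classes of subgroups
$H$ occur. In both cases $\Bun_H$ has dimension
$-\chi(\Ad(P_H))\leq\dim H\,(g-1)$ at $P_H$, and $\dim H<\dim G$.
\end{proof}

Fix modules $\W_1,\dots,\W_s$ as in the introduction and a nondegenerate
invariant form $B$ on the Lie algebra $\mathfrak g$. We write $\inn{\ }{\ }$ for
the pairing of $\W_i$ with $\W_i^*$, and identify the two modules when they are
isomorphic. Set $\Pi_P=\bigoplus_i\Pi_{P,i}$, where
\[
\Pi_{P,i}=H_P(\W_i)\otimes H_P(\W_i^*),\qquad
\Pi_{P,i}=\Sym^2H_P(\W_i),\qquad
\Pi_{P,i}=\Lambda^2H_P(\W_i)
\]
in complex, symplectic and orthogonal type. We regard the components $\tau_i$ of
$\tau\in\Pi_P$ as square, symmetric or skew matrices, so each has a rank.

\begin{defin}
The \emph{Petri map} $\gamma_P:\Pi_P\to H^0(\Sigma,\Ad(P)\otimes K)$ is the
linear map given by
\[
B(\gamma_P(\psi\otimes\psi'),\xi)=\inn{\xi\psi}{\psi'},\qquad \xi\in\Ad(P).
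\]
A spinor $\psi\in H_P(\W)$ is \emph{nondegenerate} if it does not belong to
$H_P(\W')$ for any proper submodule $\W'\subset\W$.
\end{defin}

The moment map of $(\V,\omega)$ is defined by
$B(\mu(v),\xi)=\frac12\omega(\xi v,v)$.

\begin{lem}\label{lem:moment}
Let $\V$ be the symplectic module with multiplicities $m_1,\dots,m_s$. The Higgs
fields $\mu(\psi)$ with $\psi\in H_P(\V)$ are exactly the fields $\gamma_P(\tau)$
with $\rk\tau_i\leq m_i$ for all $i$. If $\rk\tau_i=m_i$ for all $i$, then
$\gamma_P(\tau)=\mu(\psi)$ for a nondegenerate $\psi$.
\end{lem}

\begin{proof}
By Schur's lemma, $\omega$ is determined by nondegenerate pairings on the
multiplicity spaces. Choose bases that put these pairings in normal form, and
write $\psi_a\in H_P(\W_i)$ and $\psi'_a\in H_P(\W_i^*)$ for the components of
$\psi$ in the $i$th summand. Then $\mu(\psi)=\gamma_P(\tau)$, where in the three
types
\[
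\tau_i=\sum_{a=1}^{m_i}\psi_a\otimes\psi'_a,\qquad
\tau_i=\frac12\sum_{a=1}^{m_i}\psi_a\otimes\psi_a,\qquad
\tau_i=\sum_{a=1}^{m_i/2}\psi_{2a-1}\wedge\psi_{2a}.
\]
These expressions give precisely the tensors of rank at most $m_i$. If the rank
is $m_i$, then the $\psi_a$ are linearly independent, and so are the $\psi'_a$.
Submodules of $\V$ correspond to subspaces of the multiplicity spaces, so $\psi$
is nondegenerate when this holds for every $i$.
\end{proof}

\begin{rmk}
A trivial summand of $\V$ does not contribute to $\mu$. At most it adds the zero
section, which is Lagrangian, to the Gaiotto locus. Nothing is lost by assuming
$\V^G=0$.
\end{rmk}

\section{A local model}\label{sec:local}

We view an element of $\Pi_P^*$ as an $s$-tuple of bilinear forms on
$H_P(\W_i)\times H_P(\W_i^*)$, which are symmetric in symplectic type and skew in
orthogonal type. The following reduction is standard. We give the construction
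because Section~\ref{sec:counter} uses the formula.

\begin{lem}\label{lem:model}
Let $U$ be a chart, let $u_0\in U$, and put $P=P_{u_0}$. After replacing $U$ by
an analytic neighbourhood of $u_0$, there is a holomorphic map
$A=(A_i):U\to\Pi_P^*$ with $A(u_0)=0$ and the following properties.
\begin{enumerate}[(i)]
\item The left and right kernels of $A_i(u)$ are identified with
$H_{P_u}(\W_i)$ and $H_{P_u}(\W_i^*)$, by maps depending holomorphically on $u$.
\item If $\psi,\psi'$ lie in these kernels and $v\in T_uU$, then
$dA_i(v)(\psi,\psi')$ is the Serre pairing of $\gamma_{P_u}(\psi\otimes\psi')$
with the Kodaira--Spencer class of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the holomorphic structure of $P_u$ as $\db+\alpha$, where
$\alpha=\alpha(u)\in\Omega^{0,1}(\Ad(P))$ is holomorphic in $u$ and vanishes at
$u_0$. On smooth sections of $P(\W_i)\otimes K^{1/2}$ and
$P(\W_i^*)\otimes K^{1/2}$ consider the form
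\[
Q_u(\varphi,\varphi')=\int_\Sigma\inn{(\db+\alpha)\varphi}{\varphi'}.
\]
Its kernels are the spaces of spinors of $P_u$. By Stokes' theorem it is
symmetric in symplectic type and skew in orthogonal type.

Choose Hermitian metrics, and let $\Gamma$ be the Green operator of $\db$. Thus
$1-\Gamma\db$ and $1-\db\Gamma$ are the orthogonal projections onto holomorphic
sections and onto harmonic forms. For small $\alpha$ put
$\psi_u=(1+\Gamma\alpha)^{-1}\psi$. The form $(\db+\alpha)\psi_u$ is harmonic,
so it pairs to zero with the orthogonal complement of $H_P(\W_i^*)$. This
complement contains $\psi'_u-\psi'$. Hence we may define
\begin{equation}\label{eq:A}
A_i(u)(\psi,\psi')=Q_u(\psi_u,\psi'_u)
=\int_\Sigma\inn{\alpha(1+\Gamma\alpha)^{-1}\psi}{\psi'},
\end{equation}
and $\psi$ is in the left kernel exactly when $(\db+\alpha)\psi_u=0$.
Conversely, a solution of $(\db+\alpha)\varphi=0$ equals $\psi_u$ for
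$\psi=(1-\Gamma\db)\varphi$. The right kernel is treated in the same way, which
proves (i).

For (ii), differentiate $Q_u(\psi_u,\psi'_u)$. Since $\psi_u$ and $\psi'_u$ lie
in the kernels of $Q_u$, only the term
$\int_\Sigma\inn{d\alpha(v)\psi_u}{\psi'_u}$ survives.
\end{proof}

The function $\det A_i$ is a local equation for the determinant, or generalized
theta, divisor of $\W_i$.

\section{Curves with few spinors}\label{sec:curves}

\begin{lem}\label{lem:DW}
Let $\ell$ be the length of a shortest closed geodesic of the hyperbolic metric
on $\Sigma$. Every semistable vector bundle $E$ of slope at most $g-1$ satisfies
\[
h^0(\Sigma,E)\leq\frac{(g-1)\rk E}{2\log\cosh(\ell/4)}.
\]
\end{lem}

\begin{proof}
Passing to Jordan--H\"older factors, we may assume that $E$ is stable. Write
$E=E'\otimes K^{1/2}$. By the Narasimhan--Seshadri theorem, $E'$ has a Hermitian
metric of constant central curvature. Since $\deg E'\leq0$, the function $|s|^2$
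is subharmonic for every local holomorphic section $s$ of $E'$.

Fix $x\in\Sigma$ and uniformize $\Sigma$ by the unit disc, with $0$ mapping to
$x$. The area form is $4(1-|z|^2)^{-2}d\lambda$, where $d\lambda$ is Lebesgue
measure, and $|dz^{1/2}|^2=1-|z|^2$ defines a metric on $K^{1/2}$. The disc
$|z|<\tanh(\ell/4)$ embeds in $\Sigma$. For $\psi=s\,dz^{1/2}\in H^0(\Sigma,E)$,
the mean value inequality gives
\[
\|\psi\|_{L^2}^2\geq\int_{|z|<\tanh(\ell/4)}\frac{4|s|^2}{1-|z|^2}\,d\lambda
\geq 8\pi\log\cosh(\ell/4)\,|\psi(x)|^2 .
\]
This bounds the operator norm of the evaluation map at $x$, whose rank is at most
$\rk E$. An orthonormal basis $(\psi_j)$ of $H^0(\Sigma,E)$ therefore satisfies
\[
\sum_j|\psi_j(x)|^2\leq\frac{\rk E}{8\pi\log\cosh(\ell/4)}.
\]
Now integrate over $\Sigma$, which has area $4\pi(g-1)$.
\end{proof}

\begin{defin}\label{def:general}
Let $r\geq2$ be an integer, and put
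\[
c=\frac{g-1}{4r}.
\]
The curve $\Sigma$ is \emph{$r$-general} if:
\begin{enumerate}[(a)]
\item $g-1\geq8r^3$, that is, $c\geq2r^2$;
\item the gonality of $\Sigma$ is greater than $2c$;
\item every semistable bundle $E$ of rank at most $r$ and slope at most $g-1$
satisfies $h^0(\Sigma,E)\leq(c/r)\rk E$.
\end{enumerate}
\end{defin}

By Serre duality, (c) gives $h^1(\Sigma,E)\leq(c/r)\rk E$ for semistable bundles
of rank at most $r$ and slope at least $g-1$. The definition involves neither $G$
nor $K^{1/2}$.

\begin{prop}\label{prop:general}
There is a bound $g_0(r)=\exp(O(r^2))$ such that, for $g\geq g_0(r)$, the
$r$-general curves form a dense Zariski-open subset of the moduli space of curves
of genus $g$.
\end{prop}

\begin{proof}
Condition (b) is open and holds for the general curve, whose gonality is
$\lfloor(g+3)/2\rfloor$. A bundle violating (c) has nonnegative degree, so such
bundles form a bounded family, and the curves violating (c) form a constructible
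set. This set is closed under specialization, by semistable reduction
\cite{Langton} and semicontinuity. Thus (c) is open.

By Lemma~\ref{lem:DW}, (c) holds once $\ell\geq8r^2+3$. In every sufficiently
large genus there is a hyperbolic surface with $\ell\geq\frac15\log g$
\cite[Theorem~1.1]{LiuPetri}; with an unspecified constant this goes back to
\cite{BuserSarnak}. So (c) defines a nonempty open set for $g\geq g_0(r)$. The
moduli space of curves is irreducible, and the claim follows.
\end{proof}

\section{Subbundles of associated bundles}\label{sec:segre}

In Sections~\ref{sec:segre}--\ref{sec:gaiotto} the curve $\Sigma$ is $r$-general
and $c=(g-1)/4r$. We shall twice use the following consequence of generic
smoothness.

\begin{lem}\label{lem:KS}
Let $X$ be a scheme of finite type over a chart $U$, whose image has codimension
at most $c$. Then $X$ contains a smooth irreducible locally closed subvariety $Z$
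whose image has codimension at most $c$, and such that the Kodaira--Spencer map
$T_zZ\to H^1(\Sigma,\Ad(P_z))$ has cokernel of dimension at most $c$ for all
$z\in Z$.
\end{lem}

\begin{proof}
Choose an irreducible component of $X_{\mathrm{red}}$ whose image has codimension
at most $c$. Let $Z$ be the open subset of its smooth locus on which the
differential of the map to $U$ has maximal rank.
\end{proof}

\begin{lem}\label{lem:quotient}
If $Q$ is a coherent quotient of a semistable bundle of degree zero, then
$h^0(\Sigma,Q)\leq\deg Q+\rk Q$.
\end{lem}

\begin{proof}
The sheaf $Q$ is an iterated extension of a torsion sheaf, for which equality
holds, and semistable bundles of slopes $\sigma\geq0$. A nonzero section of such
a bundle cannot vanish at $\lfloor\sigma\rfloor+1$ points. So its space of
sections has dimension at most $\sigma+1$ times its rank.
\end{proof}

\begin{prop}\label{prop:segre}
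Let $\W$ be a $G$-module of dimension at most $r$. For all semistable $P$ outside
a constructible set of codimension greater than $c$, every subbundle
$F\subset P(\W)$ with $\deg F\geq-2c$ equals $P(\W')$ for a submodule
$\W'\subset\W$.
\end{prop}

\begin{proof}
For such a subbundle put $\cH=F^*\otimes(P(\W)/F)$, and let $\cN\subset\cH$ be
the image of the natural map $\Ad(P)\to\cH$. Over a chart of the semistable
locus, the pairs $(P,F)$ with $-2c\leq\deg F\leq0$ and $\cN\neq0$ form an open
subset $X$ of a finite union of relative Quot schemes. We claim that the image of
$X$ has codimension greater than $c$.

Suppose not, and take a point $(P,F)$ of the variety $Z$ of Lemma~\ref{lem:KS}.
If $F$ extends along a first-order deformation of $P$, the class of the
deformation maps to zero in $H^1(\cH)$. So $H^1(\Ad(P))\to H^1(\cH)$ has rank at
most $c$. On the other hand, $H^1(\Ad(P))\to H^1(\cN)$ is surjective, and the
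kernel of $H^1(\cN)\to H^1(\cH)$ is a quotient of $H^0(\cH/\cN)$. Hence
\[
c\geq h^1(\cN)-h^0(\cH/\cN).
\]
The bundle $\cH$ is a quotient of the semistable bundle $P(\W^*\otimes\W)$. Its
rank is at most $r^2/4$, and its degree is $-\dim\W\cdot\deg F\leq2rc$.
Riemann--Roch and Lemma~\ref{lem:quotient} now give
\[
c\geq(g-1-\deg\cN)-\Bigl(2rc-\deg\cN+\frac{r^2}4\Bigr)=2rc-\frac{r^2}4 .
\]
This is impossible, since $r\geq2$ and $c\geq2r^2$. The claim follows.

Let $P$ lie outside the image of $X$, so that $\cN=0$. Each fibre of $F$ is then
a submodule. If $\W=\bigoplus_j\W^{(j)}\otimes M_j$ is the isotypic
decomposition, it follows that
\[
F=\bigoplus_jP(\W^{(j)})\otimes F_j
\]
for subbundles $F_j\subset M_j\otimes\cO_\Sigma$. We have $\deg F_j\leq0$ and
$\sum_j\dim\W^{(j)}\deg F_j\geq-2c$. So $\det F_j^*$ is globally generated of
degree at most $2c$, which is less than the gonality. It is therefore trivial,
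and the subbundle $F_j$ is constant.
\end{proof}

\section{A Petri theorem for principal bundles}\label{sec:density}

If $Y\subset\W$ is a closed $G$-invariant cone, it makes sense to say that a
spinor takes its values in $Y$.

\begin{thm}\label{thm:density}
Let $\Sigma$ be $r$-general. Let $\W$ be a $G$-module with $\dim\W\leq r$ and
$\W^G=0$, and let $Y\subsetneq\W$ be a closed $G$-invariant cone. The bundles $P$
that admit a nondegenerate spinor with values in $Y$ form a set of codimension
greater than $c=(g-1)/4r$ in $\Bun^d_G$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rs} we may work over a chart of the semistable locus. Suppose
that the assertion fails, and apply Lemma~\ref{lem:KS} to the scheme of pairs
$(P,\psi)$ with $\psi$ nondegenerate and $Y$-valued. We obtain a family
$(P_z,\psi_z)$, $z\in Z$.

A \emph{covariant} is a homogeneous $G$-equivariant polynomial map $f$ from $\W$
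to a $G$-module $\W''$. Some nonzero covariant satisfies $f(\psi_z)=0$ for all
$z$: take the evaluation map from $\W$ to the dual of a nonzero graded piece of
the ideal of $Y$. Choose such an $f$ of least degree $a$. Clearly $a\geq1$. The
differential $df:\W\to\Hom(\W,\W'')$ is a nonzero covariant of degree $a-1$, so
it does not vanish on $\psi_z$ for general $z$. The image of $Z$ has codimension
at most $c$, so for general $z$ the bundle $P_z$ also satisfies the conclusion of
Proposition~\ref{prop:segre}. Fix a member $(P,\psi)$ with both properties.

Consider the proper subbundle
\[
\cT=\ker\bigl(df_\psi:P(\W)\otimes K^{1/2}\to P(\W'')\otimes K^{a/2}\bigr),
\]
and let $\cN$ be the image of the map $\Ad(P)\to P(\W)\otimes K^{1/2}$,
$\xi\mapsto\xi\psi$. By equivariance $df_\psi(\xi\psi)=\xi f(\psi)=0$, so
$\cN\subset\cT$.

On an affine cover of $\Sigma$, a tangent vector to $Z$ is described by a cocycle
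$\xi_{ij}$ of $\Ad(P)$ and local variations $\dot\psi_i$ of the spinor, with
\[
\dot\psi_j-\dot\psi_i=\xi_{ij}\psi .
\]
Differentiating $f(\psi_z)=0$ shows that each $\dot\psi_i$ is a section of $\cT$.
So the class of $\xi_{ij}$ maps to zero in $H^1(\cT)$. By the choice of $Z$, and
because $H^1(\Ad(P))\to H^1(\cN)$ is surjective, we conclude that
\begin{equation}\label{eq:rank}
\rk\bigl(H^1(\cN)\to H^1(\cT)\bigr)\leq c .
\end{equation}

Define $\cN\subset\cF\subset\cT$ by requiring that $\cF/\cN$ consist of the
torsion of $\cT/\cN$ together with its Harder--Narasimhan factors of slope
greater than $g-1$. Then $\cT/\cF$ is locally free, and its Harder--Narasimhan
slopes are at most $g-1$. Applying Definition~\ref{def:general}(c) to each
factor, we get
\begin{equation}\label{eq:cut}
h^1(\cF/\cN)+h^0(\cT/\cF)\leq\frac cr\rk(\cT/\cN)\leq c .
\end{equation}
The kernel of $H^1(\cF)\to H^1(\cT)$ has dimension at most $h^0(\cT/\cF)$. By
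\eqref{eq:rank}, the map $H^1(\cN)\to H^1(\cF)$ therefore has rank at most
$c+h^0(\cT/\cF)$. Its cokernel is $H^1(\cF/\cN)$. Together with \eqref{eq:cut}
this gives $h^1(\cF)\leq2c$, and so
\[
\deg(\cF\otimes K^{-1/2})=\chi(\cF)\geq-2c .
\]

By Proposition~\ref{prop:segre}, $\cF=P(\W')\otimes K^{1/2}$ for a submodule
$\W'$. It is proper because $\cF\subset\cT$. Since $\cN\subset\cF$, the image of
$\psi$ in $P(\W/\W')\otimes K^{1/2}$ is annihilated by $\Ad(P)$. The module
$\W/\W'$ has no invariant vectors, so this image is zero. This contradicts the
nondegeneracy of $\psi$.
\end{proof}

\begin{cor}\label{cor:petri}
Let $n_1,\dots,n_s$ be nonnegative integers with $2\sum_in_i\dim\W_i\leq r$.
There is a closed substack $\fZ\subset\Bun^d_G$ of codimension greater than $c$
such that every $P\notin\fZ$ is regularly stable and satisfies
\[
\gamma_P(\tau)\neq0\quad\text{for all nonzero $\tau\in\Pi_P$ with
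$\rk\tau_i\leq n_i$ for all $i$.}
\]
\end{cor}

\begin{proof}
Suppose that $\gamma_P(\tau)=0$ for such a tensor, and let $\V$ be the symplectic
module with multiplicities $m_i=\rk\tau_i$. Then $0<\dim\V\leq r$. By
Lemma~\ref{lem:moment}, $P$ has a nondegenerate spinor with values in the proper
cone $\mu^{-1}(0)\subset\V$. Only finitely many modules $\V$ occur. Let $\fZ$ be
the closure of the union of the corresponding sets of Theorem~\ref{thm:density}
and the locus of Lemma~\ref{lem:rs}.
\end{proof}

\section{Brill--Noether loci and theta divisors}\label{sec:BN}

Fix an admissible vector $k$, and suppose that
\begin{equation}\label{eq:r}
r\geq4\sum_i(k_i+2)\dim\W_i .
\end{equation}
Let $\fZ$ be given by Corollary~\ref{cor:petri} for integers $n_i\geq2k_i+4$. Its
codimension exceeds $c$, and $c\geq2r^2>e(k)+2$.

Let $k^{(i)}$ be the admissible vector obtained from $k$ by raising $k_i$ by two
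in orthogonal type, and by one in the other types. Then
\begin{equation}\label{eq:step}
e(k^{(i)})-e(k)=b_i+1,
\end{equation}
where $b_i=k_i$ in symplectic type and $b_i=2k_i$ in the other types.

\subsection{Incidence varieties}

Take the local model $A:U\to\Pi_P^*$ of Lemma~\ref{lem:model}. For an admissible
vector $l$, let $\Gr_l$ be the product of Grassmannians whose points $S$ consist
of an $l_i$-dimensional subspace $S_i\subset H_P(\W_i)$ for each $i$ and, in
complex type, an $l_i$-dimensional subspace $S'_i\subset H_P(\W_i^*)$. In the
self-dual types put $S'_i=S_i$. Let $\mathbb A_S\subset\Pi_P^*$ be the space of
forms whose left and right kernels contain the $S_i$ and the $S'_i$, and set
\[
I_l=\{(u,S)\in U\times\Gr_l\mid A(u)\in\mathbb A_S\}.
\]
The image of $I_l$ in $U$ is the preimage of $\fB^l$.

\begin{lem}\label{lem:incidence}
Suppose that $P\notin\fZ$. After shrinking $U$, the following hold.
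\begin{enumerate}[(i)]
\item For $l=k$ and $l=k^{(i)}$, the space $I_l$ is empty or smooth of pure
dimension $\dim U-e(l)$.
\item The points $(u,S)$ with $h_{P_u}(\W_i)=k_i$ for all $i$ are dense in $I_k$.
\end{enumerate}
\end{lem}

\begin{proof}
A tensor $\tau\in\Pi_P$ that annihilates $\mathbb A_S$ has
\[
\tau_i\in S_i\otimes H_P(\W_i^*)+H_P(\W_i)\otimes S'_i ,
\]
so $\rk\tau_i\leq2l_i\leq n_i$. Thus $\gamma_P$ is injective on the annihilator
of $\mathbb A_S$. By Lemma~\ref{lem:model}(ii), the map $U\to\Pi_P^*/\mathbb A_S$
is a submersion at $u_0$. A count of matrix entries shows that $\mathbb A_S$ has
codimension $\dim\Gr_l+e(l)$. So $I_l$ is smooth of dimension $\dim U-e(l)$ along
$\{u_0\}\times\Gr_l$. Since $\Gr_l$ is compact, (i) follows.

Suppose that $(u,S)\in I_k$ and $h_{P_u}(\W_i)>k_i$. Using parity in orthogonal
type, we can enlarge $S$ to a point $(u,S^+)\in I_{k^{(i)}}$. The choices of $S$
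inside a given $S^+$ form a variety of dimension $b_i$. By (i) and
\eqref{eq:step}, such points $(u,S)$ form a set of dimension at most
$\dim U-e(k)-1$. This proves (ii).
\end{proof}

\subsection{Common specializations}

The next argument adapts the reduction to semisimple rank one of Drinfeld and
Simpson \cite{DS}. It is valid on every curve.

\begin{lem}\label{lem:meet}
Any two nonempty closed substacks of $\Bun^d_G$ intersect.
\end{lem}

\begin{proof}
We show that any two bundles of type $d$ have a common specialization. Let $T$ be
a maximal torus. A bundle with a Borel reduction specializes to the $G$-bundle
induced by the associated $T$-bundle, as one sees by contracting the unipotent
radical. Every $G$-bundle has a Borel reduction \cite{DS}. So it suffices to
treat two $T$-bundles $F$ and $F'$.

Let $\alpha$ be a simple root and $M_\alpha$ the corresponding Levi subgroup of
semisimple rank one. The Borel reductions of the $M_\alpha$-bundle induced by $F$
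are the line subbundles $L\subset\cO_\Sigma\oplus\alpha(F)^{-1}$. The $T$-bundle
associated with $L$ is $F\otimes\alpha^\vee(L)$. Every line bundle of
sufficiently negative degree occurs as such a subbundle. Hence, in $\Bun^d_G$,
the bundle $F$ specializes to $F\otimes\alpha^\vee(L)$ whenever $\deg L\ll0$.

The degrees of $F$ and $F'$ differ by an element of the coroot lattice. This
lattice has finite index in the cocharacter lattice, and $\Pic^0(\Sigma)$ is
divisible. So $F'=F\otimes\bigotimes_j\alpha_j^\vee(L'_j)$ for some line bundles
$L'_j$, where $\alpha_j$ runs over the simple roots. Choose $L_1,L_2,\dots$ in
turn, each of sufficiently negative degree. Then $F$ and $F'$ both specialize to
\[
F\otimes\bigotimes_j\alpha_j^\vee(L_j\otimes L'_j)
=F'\otimes\bigotimes_j\alpha_j^\vee(L_j).\qedhere
\]
\end{proof}

\subsection{The Brill--Noether theorem}

\begin{thm}\label{thm:BN}
Let $k$ be admissible, and let $\Sigma$ be $r$-general with $r$ as in
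\eqref{eq:r}. Then $\fB^k$ is nonempty, irreducible, normal and Cohen--Macaulay
of codimension $e(k)$ in $\Bun^d_G$. The open substack
\[
\fB^k_\circ=\{P\notin\fZ\mid h_P(\W_i)=k_i\text{ for all }i\}
\]
is smooth and dense in $\fB^k$. At each of its points the Petri map is injective,
and its image is the conormal space.
\end{thm}

\begin{proof}
Take a $T$-bundle of type $d$ whose degree $\lambda$ lies deep in the dominant
chamber. If $\nu_i$ is the highest weight of $\W_i$, the induced bundle $P$ has
$h_P(\W_i)\geq\nu_i(\lambda)\geq k_i$. So $\fB^k$ is nonempty.

Near any of its points $P$, the locus $\fB^k$ is the support of $A^{-1}(D_k)$,
where $D_k\subset\Pi_P^*$ is the variety of forms of coranks at least $k_i$. This
is a product of generic, symmetric and Pfaffian determinantal varieties. It is
Cohen--Macaulay of codimension $e(k)$ \cite{HE,Kutz,KL}. Every component of
$\fB^k$ thus has codimension at most $e(k)$, and so is not contained in $\fZ$. By
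Lemma~\ref{lem:incidence}, the codimension is exactly $e(k)$ and $\fB^k_\circ$ is
dense. The graph of $A$ is a complete intersection in $U\times\Pi_P^*$ and meets
$U\times D_k$ properly. Hence $A^{-1}(D_k)$ is Cohen--Macaulay.

Suppose that $P_u\in\fB^k_\circ$. Then $D_k$ is smooth at $A(u)$, with conormal
space $\Pi_{P_u}$. All tensors in $\Pi_{P_u}$ have $\rk\tau_i\leq k_i$, so
$\gamma_{P_u}$ is injective. By Lemma~\ref{lem:model}(ii), $A$ is transverse to
$D_k$ at $u$. So $A^{-1}(D_k)$ is smooth at $u$, with conormal space
$\gamma_{P_u}(\Pi_{P_u})$.

To prove normality we may discard the indices with $k_i=0$, which impose no
condition. The complement of $\fB^k_\circ$ in $\fB^k$ lies in the union of $\fZ$
and the loci $\fB^{k^{(i)}}$. Now $b_i\geq1$, so by Lemma~\ref{lem:incidence}(i)
and \eqref{eq:step} this complement has codimension at least two. By Serre's
criterion $A^{-1}(D_k)$ is normal, and in particular reduced. So $\fB^k$ is
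normal and Cohen--Macaulay.

The irreducible components of a normal stack are disjoint. Those of $\fB^k$ are
closed in $\Bun^d_G$, so by Lemma~\ref{lem:meet} there is only one.
\end{proof}

Taking $s=1$, and $k=1$ or $k=2$, we obtain the following.

\begin{cor}\label{cor:theta}
Let $\W$ be a nontrivial irreducible $G$-module, and let $\Sigma$ be
$(16\dim\W)$-general. If $\W$ is not orthogonal, its generalized theta divisor is
reduced, irreducible and normal. If $\W$ is orthogonal and $h_P(\W)$ is even, the
same holds for the Pfaffian divisor.
\end{cor}

\begin{rmk}
The genus bound must depend on the data. On any curve, choose a $2$-torsion line
bundle $\eta$ such that $h^0(K^{1/2})+h^0(K^{1/2}\otimes\eta)$ is odd, and let
$\varpi$ be the associated double cover. For $L$ in its Prym variety, the
$\mathrm{SO}_3(\C)$-bundle $P=\eta\oplus\varpi_*L$ satisfies
\[
P(\Sym^{2j}\C^2)=\eta^j\oplus\varpi_*L\oplus\dots\oplus\varpi_*L^j .
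\]
Each $\varpi_*L^i$ has an odd number of independent spinors \cite{Mumford}. So
$h_P(\Sym^{2j}\C^2)\geq j$ on a locus of codimension $2g-2$, which is less than
the expected codimension when $j$ is large.
\end{rmk}

\section{The Gaiotto locus on a general curve}\label{sec:gaiotto}

Let $\V$ be the symplectic module with multiplicities $m_1,\dots,m_s\geq1$, and
put $r=16\dim\V$. Let $\mathcal K$ be the set of admissible vectors $k\neq0$ with
$k_i\leq m_i+1$ in orthogonal type and $k_i\leq m_i$ in the other types. Then
\eqref{eq:r} holds for all $k\in\mathcal K$. We use the same substack $\fZ$ for
all of them, taking $n_i=2m_i+6$.

The cotangent bundle of the moduli space of regularly stable bundles is open in
$\cM^d(G)$, with its canonical symplectic form. Let
\[
\Lambda^k\subset\cM^d(G)
\]
be the closure of the conormal bundle of $\fB^k_\circ$. By Theorem~\ref{thm:BN},
the $\Lambda^k$ are pairwise distinct irreducible Lagrangian subvarieties.

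\begin{thm}\label{thm:main}
Let $\Sigma$ be $(16\dim\V)$-general. The irreducible components of $\cG^d_\V$
that meet $\cM^\circ$ are exactly the varieties $\Lambda^k$, $k\in\mathcal K$. In
particular, they are Lagrangian. If $\V$ is irreducible there is only one, the
conormal variety of the generalized theta divisor.
\end{thm}

\begin{proof}
Let $k\in\mathcal K$ and $P\in\fB^k_\circ$. Every $\tau\in\Pi_P$ has
$\rk\tau_i\leq m_i$; in orthogonal type this holds because $\rk\tau_i$ and $m_i$
are both even. By Lemma~\ref{lem:moment} and Theorem~\ref{thm:BN}, every conormal
vector at $P$ is of the form $\mu(\psi)$. Since $k\neq0$, the nonzero spinors are
dense in $H_P(\V)$. Hence $\Lambda^k\subset\cG^d_\V$.

Conversely, let $(P,\mu(\psi))\in\cM^\circ$ with $\psi\neq0$. As $\cM^\circ$ is
open, it is enough to show that this point lies in the closed set
$\bigcup_{k\in\mathcal K}\Lambda^k$.

We first reduce to the case $P\notin\fZ$. Let $U$ be a chart of the semistable
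locus around $P$, and let
\[
\cL=\{(u,\varphi)\mid u\in U,\ \varphi\in H_{P_u}(\V)\}.
\]
By Lemma~\ref{lem:model}, $\cL$ is locally cut out in $U\times\C^h$ by $h$
equations. So each of its components has dimension at least $\dim U$. By
Definition~\ref{def:general}(c), the fibres of $\cL\to U$ have dimension at most
$c$. Since $\fZ$ has codimension greater than $c$, its preimage in $\cL$ has
dimension less than $\dim U$, and is nowhere dense. So $(P,\psi)$ is a limit of
pairs with nonzero spinor and with bundle outside $\fZ$. We may therefore assume
that $P\notin\fZ$.

The components of $\psi$ span a subspace $S_i\subset H_P(\W_i)$ of dimension at
most $m_i$, and in complex type also such a subspace $S'_i\subset H_P(\W_i^*)$.
In complex type, enlarge the smaller of the two until the dimensions agree. In
orthogonal type, add one vector to $S_i$ if $\dim S_i$ and $h_P(\W_i)$ have
different parities. The dimensions now form a vector $k\in\mathcal K$, and $S$ is
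a point of $I_k$ over $P$.

By Lemma~\ref{lem:incidence}(ii), this point is a limit of points
$(u_n,S^{(n)})\in I_k$ with $P_{u_n}\in\fB^k_\circ$. Choose spinors $\psi_n$ with
components in $S^{(n)}$ that converge to $\psi$. Then $\mu(\psi_n)$ lies in the
image of the Petri map of $P_{u_n}$, so $(P_{u_n},\mu(\psi_n))\in\Lambda^k$.
Passing to the limit gives $(P,\mu(\psi))\in\Lambda^k$.

If $\V$ is irreducible, then $s=1$ and $\mathcal K=\{1\}$.
\end{proof}

\begin{cor}\label{cor:small}
Suppose in addition that
\begin{equation}\label{eq:small}
\sum_\nu|\nu(\lambda)|\leq\sum_\alpha|\alpha(\lambda)|
\end{equation}
for every rational cocharacter $\lambda$, where $\nu$ runs over the weights of
$\V$ with multiplicity and $\alpha$ over all roots. Then
\[
\cG^d_\V=\bigcup_{k\in\mathcal K}\Lambda^k ,
\]
so the whole Gaiotto locus is Lagrangian.
\end{cor}

\begin{proof}
The bundles of Harder--Narasimhan type $\lambda\neq0$ form a stratum of
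codimension $\sum_{\alpha(\lambda)>0}(\alpha(\lambda)+g-1)$
\cite[Section~10]{AB}. For such a bundle, $P(\V)$ has a filtration with
semistable quotients of slopes $\nu(\lambda)$ \cite{RR}. The weights and the
roots are both symmetric under change of sign. So
Definition~\ref{def:general}(c) and \eqref{eq:small} give
\[
h_P(\V)\leq c+\sum_{\nu(\lambda)>0}\nu(\lambda)
<g-1+\sum_{\alpha(\lambda)>0}\alpha(\lambda).
\]
Thus $h_P(\V)$ is less than the codimension of the stratum. Over an arbitrary
chart $U$, the part of $\cL$ lying over unstable bundles therefore has dimension
less than $\dim U$, and is nowhere dense. Hence every component of $\cG^d_\V$
meets $\cM^\circ$.
\end{proof}

\begin{ex}
Let $G$ be simple and simply laced, with Coxeter number $h$, and let $I$ be the
Dynkin index of $\V$. With roots of squared length two, we have
$2h\nu=\sum_\alpha(\nu,\alpha)\alpha$ and
$\sum_\nu|(\nu,\alpha)|\leq\sum_\nu(\nu,\alpha)^2=2I$. So \eqref{eq:small} holds
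when $I\leq h$. This covers the $56$-dimensional module of $E_7$, the half-spin
modules of $\mathrm{Spin}_{12}(\C)$ and the $\SL_6(\C)$-module $\Lambda^3\C^6$,
whose Gaiotto loci are then irreducible. It also covers the $\SL_n(\C)$-module
$(\C^n\oplus\C^{n*})^m$ for $n\geq3$ and $2m\leq n$, whose Gaiotto locus has
exactly $m$ components.
\end{ex}

\begin{rmk}
Without \eqref{eq:small} there can be further components. For $\Sym^3\C^2$, the
bundle $K^{1/2}\oplus K^{-1/2}$ has spinors
$(q,0,1,0)\in H^0(K^2\oplus K\oplus\cO\oplus K^{-1})$. Their moment maps sweep
out the Hitchin section, which does not meet $\cM^\circ$.
\end{rmk}

\section{A Gaiotto locus that is not Lagrangian}\label{sec:counter}

Let $\Sigma$ be the genus two curve $y^2=x^5+1$. Let $w$ be its point at
infinity, and put $p=(0,1)$, $q=(0,-1)$ and $K^{1/2}=\cO(w)$. Let $G=\SL_2(\C)$,
let $\W=\Sym^6\C^2$, which is of orthogonal type, and let $\V=\W\oplus\W$.

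\subsection{A special bundle}

The divisors of $x$ and $y\mp1$ give $p+q\sim2w$ and $5p\sim5q\sim5w$. Put
$N=\cO(2q-2w)$, choose $L$ with $L^2=N$, and let $E_0=L\oplus L^{-1}$. Then
\[
\Ad(E_0)=N\oplus\cO\oplus N^{-1},\qquad
E_0(\W)\otimes K^{1/2}=\bigoplus_{i=-3}^3L_i,
\]
where the line bundles $L_i=N^i\otimes K^{1/2}$ are as follows.
\[
\begin{array}{c|ccccccc}
i&3&2&1&0&-1&-2&-3\\ \hline
L_i&\cO(q)&\cO(p)&\cO(2q-w)&\cO(w)&\cO(2p-w)&\cO(q)&\cO(p)
\end{array}
\]
Since $p$ and $q$ are not Weierstrass points, $L_{\pm1}$ have no cohomology. So
$H_{E_0}(\W)$ has a basis $s_i\in H^0(\Sigma,L_i)$ indexed by
$i\in\{0,\pm2,\pm3\}$. We refer to $i$ as the weight.

\begin{lem}\label{lem:fibre}
The stable Higgs bundles $(E_0,\mu(\psi))$ with $\psi\in H_{E_0}(\V)$ form an
irreducible constructible subset $X\subset\cM^\circ$ of dimension two.
\end{lem}

\begin{proof}
For $i\neq j$, the Petri map sends $s_i\wedge s_j$ to a nonzero multiple of
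$s_is_j\in H^0(N^{i+j}\otimes K)$ if $|i+j|\leq1$, and to zero otherwise. Its
image is thus spanned by
\[
s_3s_{-2}\in H^0(N\otimes K),\qquad s_2s_{-3}\in H^0(N^{-1}\otimes K),\qquad
s_2s_{-2},\ s_3s_{-3}\in H^0(K).
\]
The last two sections both have divisor $p+q$. So the image has dimension three.
The tensors $(a_2s_2+a_3s_3)\wedge(a_{-2}s_{-2}+a_{-3}s_{-3})$ have rank at most
two and map onto a dense subset of it.

The only line subbundles of $E_0$ of nonnegative degree are $L$ and $L^{-1}$. So
a Higgs field on $E_0$ is stable exactly when both of its off-diagonal entries
are nonzero. The group $\Aut(E_0)=\C^\times$ acts on such fields with
one-dimensional orbits, and the lemma follows.
\end{proof}

\subsection{Nearby bundles}

The spaces $H^1(\Sigma,N^{\pm1})$ are one-dimensional. Choose harmonic generators
$z_\pm$. A versal deformation $E_\alpha$ of $E_0$ is given by the operators
$\db+\alpha$, where
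\[
\alpha=t_+z_++\alpha_0+t_-z_- ,\qquad t_\pm\in\C,\quad
\alpha_0\in H^{0,1}(\Sigma).
\]

\begin{lem}\label{lem:split}
If $\alpha$ is small and $h_{E_\alpha}(\W)\geq2$, then $t_+=t_-=0$.
\end{lem}

\begin{proof}
Let $(A_{i,j})$ be the skew $5\times5$ matrix of the form \eqref{eq:A} in the
basis $(s_i)$, for a metric that makes the $L_i$ orthogonal. By hypothesis its
rank is at most three, so its $4\times4$ Pfaffians vanish.

The operators $\Gamma$ and $\alpha_0$ preserve weights, and $z_\pm$ shift them by
$\pm1$. Hence, for $i+j>0$, we have $A_{i,j}=t_-^{i+j}a_{i,j}$ with $a_{i,j}$
holomorphic in $\alpha$. The Pfaffian on the indices $0,2,3,-2$ is
\begin{multline*}
A_{0,2}A_{3,-2}-A_{0,3}A_{2,-2}+A_{0,-2}A_{2,3}\\
=t_-^3\bigl(a_{0,2}\,a_{3,-2}-a_{0,3}A_{2,-2}+t_-^2a_{2,3}A_{0,-2}\bigr).
\end{multline*}
Since $A$ vanishes at $\alpha=0$, the bracket takes the value
$a_{0,2}(0)\,a_{3,-2}(0)$ there. We show that both factors are nonzero.

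Up to a nonzero constant, $a_{3,-2}(0)$ is the Serre pairing of $z_-$ with
$s_3s_{-2}$. These generate dual one-dimensional spaces, so it is nonzero.

Up to a nonzero constant,
\[
a_{0,2}(0)=\int_\Sigma z_-\,\varphi\,s_0 ,
\]
where $\varphi$ is the unique smooth section of $L_1$ with $\db\varphi=z_-s_2$.
This integral depends only on the class of $z_-$. Indeed, adding $\db f$ to $z_-$
adds $fs_2$ to $\varphi$, and adds $\db(f\varphi+\frac12f^2s_2)$ to $z_-\varphi$.

The section $s_3s_{-2}$ has divisor $2q$, so it does not vanish at $p$. We can
therefore represent the class of $z_-$ by $\sigma\,\db\chi$. Here $\sigma$ is a
meromorphic section of $N^{-1}$ on a disc around $p$, whose only pole is a simple
one at $p$, and $\chi$ is a cutoff function equal to $1$ near $p$. Since $s_2$
vanishes at $p$, the product $\sigma s_2$ is holomorphic, and
$\varphi=\chi\sigma s_2$. The integral becomes
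\[
\frac12\int_\Sigma\db(\chi^2)\,\sigma^2s_2s_0=\pm\pi i\Res_p(\sigma^2s_2s_0).
\]
The zero of $s_2$ at $p$ is simple and $s_0(p)\neq0$. So the pole is simple and
the residue is nonzero.

Thus the Pfaffian is $t_-^3$ times a unit, and $t_-=0$. Reversing the signs of
the weights and exchanging $p$ with $q$ gives $t_+=0$.
\end{proof}

\begin{thm}\label{thm:counter}
The closure of $X$ is an irreducible component of the Gaiotto locus $\cG_\V$. It
has dimension two, whereas $\dim\cM(\SL_2(\C))=6$. In particular, $\cG_\V$ is not
Lagrangian.
\end{thm}

\begin{proof}
Fix a point $(E_0,\Phi_0)\in X$. Every point of a small analytic neighbourhood of
it in $\cM(\SL_2(\C))$ is a stable Higgs bundle $(E_\alpha,\Phi)$, with $\alpha$
small and $\Phi\neq0$. Suppose that $\Phi=\mu(\psi)$. By Lemma~\ref{lem:moment}
we have $\Lambda^2H_{E_\alpha}(\W)\neq0$. Lemma~\ref{lem:split} then shows that
$E_\alpha=L'\oplus L'^{-1}$, where $N'=L'^2$ is close to $N$.

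By stability, the component of $\Phi$ in $H^0(N'\otimes K)$ is nonzero. So
$E_\alpha$ has nonzero spinors of two weights whose sum is $1$. The weights
$\pm1$ are excluded by semicontinuity, so these weights are $3$ and $-2$. Let
$\Theta\simeq\Sigma$ be the theta divisor in $\Pic^0(\Sigma)$ defined by
$K^{1/2}$. We have shown that
\[
N'\in[3]^{-1}\Theta\cap[-2]^{-1}\Theta .
\]
Both curves are smooth and ample, hence irreducible. They are distinct, as their
classes are $9[\Theta]$ and $4[\Theta]$. So the intersection is finite, and
$N'=N$ if the neighbourhood is small enough.

In this neighbourhood, then, every stable Higgs bundle of the form
$(E,\mu(\psi))$ lies in $X$. The Zariski closure of a constructible set agrees
with its analytic closure, so $\cG_\V$ and $\overline X$ coincide near
$(E_0,\Phi_0)$. The theorem now follows from Lemma~\ref{lem:fibre}.
\end{proof}

\begin{rmk}
This is consistent with the derived statement of \cite{GR}. Over $E_0$ the stack
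of pairs has dimension $9$, and the dimension drops only on passing to the image.
The drop below three occurs because the curves $[3]^{-1}\Theta$ and
$[-2]^{-1}\Theta$ are tangent at $N$: their conormal directions $s_3s_{-3}$ and
$s_2s_{-2}$ coincide.
\end{rmk}

\end{document}
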